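\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ks}{k_{\mathrm{symp}}}
\newcommand{\ka}{k_{\mathrm{alg}}}
\newcommand{\Int}{\operatorname{int}}

\title[Uniruledness and exotic Euclidean spaces]{Uniruledness and exotic\\ symplectic Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel and Smith showed that the powers $M^m$ of Ramanujam's surface do not embed symplectically into subcritical Stein manifolds. For each $n\geq 3$ we construct a Stein structure on the $2n$-ball which does not embed, at any scale, into any uniruled symplectic manifold, closed or convex. We also prove that the least number of punctures on rational curves covering a smooth affine variety is a symplectic invariant, monotone under exact embeddings. As a consequence, $M^m$ does not embed into the product of a Stein manifold with any affine variety covered by images of $\C^*$. The first result rests on an index estimate for mapping tori of Anosov maps, and the second on a count of minimal curves in an orbifold compactification.
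\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be Ramanujam's surface \cite{Ram}, a smooth contractible affine surface of log general type. Seidel and Smith \cite{SS} proved that no power $M^m$ has a symplectic embedding into a subcritical Stein manifold. For $m\geq 2$ the manifold underlying $M^m$ is $\R^{4m}$, so their theorem gives symplectically exotic Stein structures of finite type on Euclidean space. Subcritical manifolds are swept out by holomorphic planes, and from today's viewpoint the obstruction is that $M^m$ is not. However, $M^m$ is an open subset of a rational projective variety, and it is still swept out by punctured rational curves.

We show here that one can get rid of such families of curves altogether. Roughly, a symplectic manifold is \emph{uniruled} if, for every compatible almost complex structure, each point lies on a genus zero curve of bounded area. Precise definitions are in Section~\ref{sec:background}. All embeddings are between manifolds of equal dimension.

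\begin{theorem}\label{th:main}
For every $n\geq 3$ there is a Stein domain $B$, diffeomorphic to the closed $2n$-ball, which has no symplectic embedding into a uniruled closed symplectic manifold, and none into a uniruled Liouville domain.
\end{theorem}

The completion of $B$ is a finite type Stein structure on $\R^{2n}$. The excluded targets, whose symplectic forms may be rescaled at will, include:
\begin{itemize}
\item subcritical and flexible Stein manifolds, and more generally Liouville domains with vanishing symplectic cohomology or with a dilation \cite{Zhou};
\item smooth uniruled projective or affine varieties, and so all Fano manifolds and $M^m$ itself;
\item closed manifolds with a nontrivial Hamiltonian circle action \cite{McD}, such as $X\times S^2$ for any closed $X$.
\end{itemize}
The range of dimensions is optimal, since a Stein domain diffeomorphic to the $4$-ball is deformation equivalent to the standard one \cite[Chapter 16]{CE}.

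Our second result concerns affine varieties, and strengthens the theorem of \cite{SS} for $M^m$ itself. For a smooth affine variety $Y$ of positive dimension, let $\ka(Y)\in\{1,2,\dots,\infty\}$ be the least $k$ such that each point of some nonempty Zariski open subset lies on a non-constant algebraic map $\P^1\setminus\{k\text{ points}\}\to Y$. McLean \cite{McL14} defined a symplectic counterpart, which we write $\ks(Y)$, and proved that $\ka\leq\ks$. We prove the opposite inequality. This is a logarithmic version of the theorem of Koll\'ar and Ruan \cite{Kol,Ruan}.

\begin{theorem}\label{th:log}
Every smooth affine variety $Y$ satisfies $\ks(Y)=\ka(Y)$. Hence $\ka$ is a symplectic invariant, and $\ka(Y')\leq\ka(Y)$ whenever a Liouville domain of $Y'$ has an exact symplectic embedding into $Y$.
\end{theorem}

\begin{corollary}\label{th:cor}
For all $m\geq1$ one has $\ks(M^m)=3$. No sufficiently large compact part of $M^m$ embeds symplectically into a product $N\times Y$, where $N$ is a Stein manifold (possibly a point) and $Y$ is a smooth affine variety with $\ka(Y)\leq 2$.
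\end{corollary}

By Cieliebak's splitting theorem \cite[Section 14.4]{CE}, the case $Y=\C$ recovers the main theorem of \cite{SS}. One may also take for $Y$ any affine variety with a nontrivial algebraic action of $\C$ or $\C^*$, or any which contains a torus as a Zariski open subset.

Let us place these statements among the results obtained since \cite{SS}. Exotic finite type Stein structures are now known on $\R^{2n}$ for all $n\geq3$, and there are infinitely many \cite{McL09,MS,AS}. They are detected by symplectic cohomology, as is $M^m$ \cite{Sei}, and this rules out embeddings into targets whose symplectic cohomology vanishes with suitable coefficients. The work closest to ours is \cite{McL14}, which obstructs embeddings by counting punctures. There, upper bounds for $\ks(Y)$ require additional hypotheses on a compactification of $Y$. Moreno and Zhou \cite{MZ} computed $\ks$ for complements of generic hyperplanes, and Ganatra and Siegel \cite{GS} found finer obstructions for hypersurface complements.

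Liouville domains which are not uniruled are also known. The basic examples are the cotangent bundles of hyperbolic manifolds of dimension at least three, by an argument of Viterbo and Eliashberg \cite[Section 1.7]{EGH}; see \cite{MZ} for related results on contact manifolds, including spheres. These cotangent bundles have middle-dimensional cohomology, which no attachment of Weinstein handles can remove. To our knowledge, no contractible example was known.

The main step towards Theorem~\ref{th:main} is therefore to find a $2n$-dimensional Weinstein domain $U$ which is not uniruled and has $H^n(U;\Z)=0$. For $n=3$, ours is a bundle over an annulus. The fibre is a product of two punctured tori, and the monodromy is a product of Anosov maps of traces $3$ and $4$. The cohomology group vanishes because the traces differ by one. Hyperbolicity lets us shape $\partial U$ so that all Reeb orbits have index at most $n-3$. Section~\ref{sec:low} adapts the Viterbo--Eliashberg argument to show that such a bound leaves too few curves to fill $U$, and Section~\ref{sec:tori} constructs $U$. These sections use no virtual techniques.

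For Theorem~\ref{th:log} we follow Koll\'ar and Ruan in counting minimal curves through a very general point. The difficulty is that, as the almost complex structure varies, components may fall into the divisor at infinity, and the remaining component may acquire more punctures. In Section~\ref{sec:punctures} we prevent this by taking roots of high order along the divisor. Encoding tangencies by roots is an idea of Cadman \cite{Cad}, developed in \cite{ACW,TY}. The three results above are deduced in Section~\ref{sec:conclusion}.

\section{Background}\label{sec:background}

This section fixes terminology and collects some tools. For Liouville, Weinstein and Stein domains we follow \cite{CE}. Proofs of the elementary lemmas are in the Appendix.

Symplectic manifolds and varieties are connected. If $(V,\theta)$ is a Liouville domain and $\alpha=\theta|\partial V$, its completion is $\widehat V=V\cup([0,\infty)\times\partial V)$, with $\theta=e^s\alpha$ on the end. We write $V_s=V\cup([0,s]\times\partial V)$. Hamiltonian vector fields satisfy $\omega(X_H,\cdot)=-dH$, so that $\frac12(x^2+y^2)$ rotates $(\R^2,dx\wedge dy)$ anticlockwise.

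We call a closed symplectic manifold \emph{uniruled} if there is a $\Lambda$ such that, for every compatible $J$, every point lies on a non-constant $J$-holomorphic sphere of area at most $\Lambda$. This is implied by the usual condition, that some genus zero Gromov--Witten invariant in a nonzero class with a point insertion is nonzero. In particular it holds for uniruled projective manifolds \cite{Kol,Ruan}.

A compatible $J$ on a Liouville domain $V$ is \emph{convex} if $\theta\circ J=d\phi$ near $\partial V$, where $\phi$ has $\partial V$ as a regular level set and is maximal there. Following \cite[Definition 2.1]{McL14}, $V$ is \emph{$(k,\Lambda)$-uniruled} if the following holds for every convex $J$ and every interior point $x$ near which $J$ is integrable. There is a non-constant proper $J$-holomorphic map $S\to\Int V$ through $x$, of area at most $\Lambda$, where $S$ has genus zero and $b_1(S)\leq k-1$. Let $\ks(V)$ be the least $k$ for which this holds with some $\Lambda$, and call $V$ \emph{uniruled} if $\ks(V)<\infty$.

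A smooth affine variety $Y$ determines a Liouville domain up to deformation. One takes a large sublevel set of $-\log\|s\|$, where the section $s$ cuts out an ample divisor supported on the boundary of a normal crossing compactification. This defines $\ks(Y)$. We quote the following from \cite[Sections 2 and 3]{McL14}.

\begin{theorem}[McLean]\label{th:mclean}
\begin{enumerate}
\item[(a)] $\ks(V)$ depends only on the symplectomorphism type of $\widehat V$. If $V'\subset V$ is an exact embedding, then $\ks(V')\leq\ks(V)$.
\item[(b)] $\ka(Y)\leq\ks(Y)$ for every smooth affine variety $Y$.
\item[(c)] Let $V$ be exactly embedded in an exact symplectic manifold, which carries a compatible $J$ that is convex on $V$. If $u$ is a non-constant $J$-holomorphic map from a connected genus zero surface $S$, and $u^{-1}(V)$ is compact, then $H_1(u^{-1}(\Int V))\to H_1(S)$ is injective. \qed
\end{enumerate}
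\end{theorem}

Let $\Phi$ be a path in $Sp(2m)$ starting at the identity. Write $\hat\mu(\Phi)$ for its mean index, so that a full anticlockwise turn of $\R^2$ has $\hat\mu=2$. Write $\mu^+(\Phi)$ for the upper limit of the Conley--Zehnder indices of nondegenerate paths converging to $\Phi$. Both indices are additive under direct sums, $\mu^+$ is upper semicontinuous, and
\begin{equation}\label{eq:mean}
\mu^+(\Phi)\leq\hat\mu(\Phi)+m;
\end{equation}
see for instance \cite[Section 4]{GG}.

\begin{lemma}\label{th:linear}
\begin{enumerate}
\item[(a)] If a path $\Phi$ in $Sp(2)$ is generated by quadratic Hamiltonians which are all negative on one fixed vector, then $\mu^+(\Phi)\leq0$.
\item[(b)] Suppose that $v(t)=\Phi(t)v(0)$ is a contractible loop in $\R^{2m}\setminus\{0\}$. Trivialize $v^\omega/\R v$ compatibly with the trivialization of $\R^{2m}$. Then the path induced by $\Phi$ on $v^\omega/\R v$ has mean index $\hat\mu(\Phi)$.
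\end{enumerate}
\end{lemma}

\begin{lemma}\label{th:handles}
Let $U$ be a Weinstein domain of dimension $2n\geq6$, such that $TU$ is symplectically trivial and $H^n(U;\Z)=0$. Then attaching Weinstein handles to $U$ produces a domain diffeomorphic to the ball.
\end{lemma}

\section{Domains of low index}\label{sec:low}

Let $(U,\theta)$ be a $2n$-dimensional Liouville domain with a symplectic trivialization of $TU$. This trivializes the contact hyperplane field along every closed Reeb orbit $\gamma$, up to homotopy, and so defines $\mu^+(\gamma)$. We say that $U$ has \emph{low index} if
\[
\mu^+(\gamma)\leq n-3
\]
for all closed orbits $\gamma$, multiple covers included. The orbits are allowed to be degenerate.

\begin{prop}\label{th:nocurves}
Suppose that $U$ has low index, and let $\Lambda>0$. There are a compatible $J$ on $U$ and an interior point $x$, near which $J$ is integrable, with the following property. No non-constant proper $J$-holomorphic map from a connected genus zero surface to $\Int U$, of area at most $\Lambda$, passes through $x$.
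\end{prop}

\begin{proof}
Push $\partial U$ inwards by a generic $C^\infty$-small amount. This gives a domain $U'\subset\Int U$ whose contact form $\alpha=\theta|\partial U'$ is nondegenerate. If the perturbation is small enough, all its closed orbits of period at most $\Lambda$ have Conley--Zehnder index at most $n-3$. Otherwise Arzel\`a--Ascoli and semicontinuity would produce an orbit on $\partial U$ with $\mu^+>n-3$.

Choose a compatible $\widehat J$ on $\widehat U'$ which is cylindrical on the end, integrable on a small closed ball $\Delta\subset\Int U'$, and generic in $\Int U'\setminus\Delta$. Consider simple punctured $\widehat J$-holomorphic spheres which meet $\Delta$ and are asymptotic to orbits $\gamma_1,\dots,\gamma_\ell$ of period at most $\Lambda$. Each has an injective point in $\Int U'\setminus\Delta$, so is regular \cite[Lectures 6 and 7]{Wendl}. Since our trivialization extends over $\widehat U'$, these spheres form countably many manifolds, of dimensions
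\[
(n-3)(2-\ell)+\sum_{j=1}^\ell\mu_{CZ}(\gamma_j)\leq 2n-6 .
\]
With a marked point added, the dimensions are at most $2n-4$. We can therefore pick $x\in\Int\Delta$ lying on none of these spheres. Every non-constant finite energy sphere covers a simple one. Thus \emph{no non-constant finite energy sphere whose asymptotic orbits have period at most $\Lambda$ passes through $x$.}

Fix $\delta>0$ with $U'_\delta\subset\Int U$. For $R>0$, take a diffeomorphism $[0,R]\to[0,\delta]$ which is the identity near $0$, and use it to identify $U'_R$ with $U'_\delta$. This carries $\widehat J$ to a structure compatible with $d\theta$, which we extend to a compatible $J_R$ on $U$. We claim that $(J_R,x)$ has the required property for some $R$.

Suppose not. Restricting the offending curves gives connected genus zero $\widehat J$-holomorphic curves $u_R$ through $x$, proper in $\Int U'_R$. For a regular level $s\in(0,R)$, let $a_R(s)$ be the integral of $u_R^*\alpha$ over the boundary of $u_R^{-1}(U'_s)$. Stokes' theorem in $U$ gives $a_R(s)\leq\Lambda$. Stokes' theorem in $\widehat U'$ then shows that $u_R$ has area at most $e^s\Lambda$ in $U'_s$.

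Proper curves in an exhausting sequence of regions, with bounded genus and locally bounded area, have a subsequence which converges over compact subsets to a proper nodal curve \cite{Fish,FH}. By monotonicity, some non-constant component $u:S\to\widehat U'$ of our limit passes through $x$. It is proper and of genus zero, and it is noncompact by exactness. It inherits the area bound $e^s\Lambda$, so its boundary integrals satisfy $a(s)\leq\Lambda$.

It remains to identify $S$. Every noncompact component of the set $u^{-1}([s,\infty)\times\partial U')$ crosses the slab $[s,s+1]\times\partial U'$. By monotonicity and translation invariance it has area at least $\epsilon e^s$ there, with $\epsilon>0$ independent of $s$. Hence $S$ has at most $e\Lambda/\epsilon$ ends, and is conformally a sphere with finitely many points and discs removed.

Consider the compactly supported function on $\widehat U'$ equal to $1$ on $U'$ and to $\max(0,1-s/R)$ on the end. Its pullback to $S$ has Dirichlet energy
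\[
R^{-2}\int_{u^{-1}([0,R]\times\partial U')}u^*(ds\wedge\alpha)=R^{-2}\int_0^Ra(s)\,ds\leq\Lambda/R .
\]
This tends to zero as $R\to\infty$, so all ends of $S$ are punctures. The bound $a(s)\leq\Lambda$ says that $u$ has finite Hofer energy. It is therefore asymptotic to closed Reeb orbits \cite[Lecture 9]{Wendl}, of total period at most $\Lambda$. This contradicts the choice of $x$.
\end{proof}

\section{Anosov mapping tori}\label{sec:tori}

Fix $n\geq3$. For $1\leq i\leq n-1$, take a torus $T_i=\R^2/\Gamma_i$ with area form $dx\wedge dy$, and a linear symplectic automorphism $A_i$ of it. We require that $A_1$ has trace $3$, that $A_2$ has trace $4$, and that $A_i=\mathrm{id}$ for $i\geq3$. Choose the linear symplectic coordinates so that $A_i$ is the time one map of the flow $A_i^t$ on $\R^2$ generated by
\[
Q_i(x,y)=\tfrac12a_i(x^2-y^2),
\]
where $a_1,a_2>0$ and $a_i=0$ for $i\geq3$. Put $F=\prod_i(T_i\setminus\{0\})$ and $A=\prod_iA_i$, and define
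\[
W=\frac{\R\times\R\times F}{(p,t+1,z)\sim(p,t,Az)},\qquad
\omega=dp\wedge dt+\sum_i dx_i\wedge dy_i .
\]
The vectors $\partial_p,\partial_t$, together with the maps $\zeta\mapsto A_i^t\zeta$ on vectors tangent to $T_i$, give a symplectic trivialization of $TW$. All indices will refer to it.

\begin{lemma}\label{th:cohomology}
$H^n(W;\Z)=0$.
\end{lemma}

\begin{proof}
Since $H^n(F)=0$, the Wang sequence identifies $H^n(W)$ with the cokernel of $A^*-1$ on $H^{n-1}(F)=\bigotimes_iH^1(T_i)$. This map is a direct sum of copies of the transpose of $A_1\otimes A_2-1$, whose determinant is
\[
\big(2-2\cosh(a_1+a_2)\big)\big(2-2\cosh(a_1-a_2)\big)=(\operatorname{tr}A_1-\operatorname{tr}A_2)^2=1. \qedhere
\]
\end{proof}

A primitive of $\omega$ is obtained in the usual way for mapping tori. The next lemma is proved in the Appendix.

\begin{lemma}\label{th:primitive}
The area form on $T_i\setminus\{0\}$ has a primitive $\lambda_i$ such that $A_i^*\lambda_i-\lambda_i$ is exact, and such that the Liouville field is gradient-like for a Morse function $\psi_i$ and points radially towards $0$ near the puncture.
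\end{lemma}

Write $\lambda=\sum\lambda_i$ and $A^*\lambda-\lambda=df$. Let $\beta:[0,1]\to[0,1]$ vanish on $[0,\frac23]$ and equal $1$ near $1$. The formula
\[
\theta=p\,dt+\lambda+d(\beta(t)f),\qquad 0\leq t\leq1,
\]
defines a primitive of $\omega$ on $W$. Its Liouville field is
\begin{equation}\label{eq:Z}
Z=(p+\beta'f)\,\partial_p+\sum_iZ_{i,t},
\end{equation}
where $Z_{i,t}$ is the Liouville field of $(1-\beta)\lambda_i+\beta A_i^*\lambda_i$. Because $A_i$ is linear, $Z_{i,t}$ still points radially towards $0$ near the puncture.

We now cut out the domain. For small $\rho$, the expression $w_i=A_i^tz_i\in\R^2$ is a well-defined coordinate on a tube $\{0<|w_i|<\rho\}\subset W$ around the $i$th puncture. Set $r_i=\frac12|w_i|^2$. Functions of $w_i$ which vanish near $|w_i|=\rho$ will be extended by zero to $W$. Let $\chi\geq0$ be a cutoff function supported in $(-1,1)$ and equal to $1$ near $0$, and put
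\[
g_i^+(x,y)=-a_ix^2\chi(x/\delta)\chi(2y/\rho),\qquad g_i^-(x,y)=g_i^+(y,x).
\]
Let $G_i^\pm=\pm Q_i+g_i^\pm$. We have $\partial_y^2g_i^+=O(\delta^2)$. So for small $\delta$, the $g_i^\pm$ are supported in the disc of radius $\rho$, and
\begin{align}
&G_i^\pm=-\tfrac12a_i(x^2+y^2)\quad\text{near the origin},\label{eq:round}\\
&\partial_y^2G_i^+<0\ \text{ and }\ \partial_x^2G_i^-<0\quad\text{on all of $\R^2$, for $i=1,2$}.\label{eq:concave}
\end{align}
In words, the saddle point of $\pm Q_i$ has been turned into a maximum while keeping concavity in one fixed direction. Define
\[
P_\pm=\pm p+\sum_ig_i^\pm(w_i).
\]
Note that $P_++P_-\leq0$. The Hamiltonian flow of $P_\pm$ satisfies $\dot t=\pm1$ and $\dot w_i=X_{G_i^\pm}(w_i)$.

Choose $r_*>0$ so small that on $\{r_i\leq2r_*\}$, both \eqref{eq:round} and $dr_i(Z)<0$ hold. Let $b:(0,\infty)\to[0,\infty)$ be smooth, with $b=0$ on $[r_*,\infty)$, $b'<0$ on $(0,r_*)$, and $b(r)\to\infty$ as $r\to0$. Put $K=\sum_ib(r_i)$. By \eqref{eq:round}, $K$ Poisson commutes with $P_+$ and with $P_-$.

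The functions $dP_\pm(Z)-P_\pm$ do not depend on $p$, so they are bounded on $\{K\leq1\}$. We can therefore fix $C>0$ such that $dP_\pm(Z)>0$ on $\{K\leq1,\ P_\pm\geq C\}$. Let $h$ be a smooth unbounded function with $h=0$ on $(-\infty,C]$ and $h'>0$ on $(C,\infty)$. Our domain is
\[
U=\{H\leq1\},\qquad H=h(P_+)+h(P_-)+K .
\]

\begin{lemma}\label{th:liouville}
$(U,\theta)$ is a Liouville domain, homotopy equivalent to $W$.
\end{lemma}

\begin{proof}
On $U$, the coordinate $p$ is bounded and the $r_i$ are bounded away from zero, so $U$ is compact. At a point of $\{H=1\}$, each of the terms $h(P_\pm)$ and $b(r_i)$ has nonnegative derivative along $Z$, and that derivative is positive if the term is nonzero. Hence $dH(Z)>0$ there.

A line in the $p$-direction meets $U$ either not at all or in an interval containing $p=0$. So $U$ deformation retracts to $\{p=0,\ K\leq1\}$. Pushing each $w_i$ radially outwards does not increase $K$, which shows that the inclusion of this set into $\{p=0\}$ is a homotopy equivalence.
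\end{proof}

The following is also proved in the Appendix; compare \cite{Kar} for mapping tori with compactly supported monodromy.

\begin{lemma}\label{th:weinstein}
$U$ has a Weinstein structure with symplectic form $\omega$.
\end{lemma}

We come to the main estimate.

\begin{prop}\label{th:index}
$(U,\theta)$ has low index.
\end{prop}

\begin{proof}
A closed Reeb orbit is a reparametrization of a periodic orbit $\gamma$ of $X_H$ in $\{H=1\}$. Its linearized flow is the one induced by the flow of $X_H$ on $\ker dH/\R X_H$.

The function $P_\pm$ is conserved wherever $P_\mp<C$. Since $P_++P_-\leq0$, it follows that one of the two functions stays below $C$ along all of $\gamma$. We assume that $P_-<C$. The other case is identical, with $-\partial_p$ in place of $\partial_p$ and the second half of \eqref{eq:concave} in place of the first.

Near $\gamma$ we have $H=h(P_+)+K$, and the equations of motion are
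\begin{equation}\label{eq:motion}
\dot P_+=0,\qquad \dot t=\sigma,\qquad \dot w_i=\sigma X_{G_i^+}(w_i)+X_{b(r_i)}(w_i),
\end{equation}
where $\sigma=h'(P_+)\geq0$. Outside the $i$th tube, the last equation is to be read with $w_i=A_i^tz_i$ for a local lift of $z_i$ to $\R^2$, and with the terms $g_i^+$ and $b$ omitted.

Let $V_0$ be the plane field framed by $\partial_p$ and $X_{P_+}$. For $i\geq1$, let $V_i$ be the tangent plane to $T_i$, lifted into $\ker dt\cap\ker dP_+$ by adding multiples of $\partial_p$, and trivialized by $A_i^t$ as before. Then
\[
TW=V_0\oplus V_1\oplus\dots\oplus V_{n-1}
\]
is a symplectically orthogonal splitting. The resulting trivialization of $TW$ is homotopic to the original one, as one sees by scaling the $g_i^+$ to zero.

By \eqref{eq:motion}, the linearized flow along $\gamma$ preserves each $V_i$ with $i\geq1$, and is generated there by the Hessian of $\sigma G_i^++b(r_i)$. It therefore preserves $V_0$ as well. On $V_0$ it fixes the frame vector $X_{P_+}$, so it is a shear and has mean index zero.

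Each region $\{r_i<r_*\}$ is invariant under the flow. The summands with $i\geq1$ thus fall into three types.

\begin{itemize}
\item[\bf(a)] \emph{$\gamma$ lies in $\{r_i<r_*\}$.} By \eqref{eq:round}, $w_i$ moves on a circle, with constant angular velocity $-\sigma a_i+b'(r_i)<0$. As $\gamma$ is closed, $w_i$ makes a whole number $\nu_i\geq1$ of clockwise turns. The linearized flow on $V_i$ is this loop of rotations composed with a shear, so $\hat\mu=-2\nu_i\leq-2$.

\item[\bf(b)] \emph{$\gamma$ avoids $\{r_i<r_*\}$, $\sigma>0$, and $i\in\{1,2\}$.} The generator is $\sigma$ times the Hessian of $G_i^+$. By \eqref{eq:concave} and Lemma~\ref{th:linear}(a), $\mu^+\leq0$ on $V_i$.

\item[\bf(c)] \emph{All other cases.} The generator vanishes, so $\hat\mu=0$ on $V_i$.
\end{itemize}

Let $n_a$ and $n_b$ be the numbers of summands of the first two types. Let $V'$ be the sum of those of type (b), and $V''$ the sum of all the others, including $V_0$. Along $\gamma$ the form $dH$ vanishes on $V'$. Hence $X_H\in V''$, and there is an invariant splitting
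\[
\ker dH/\R X_H=V'\oplus\big((V''\cap\ker dH)/\R X_H\big).
\]
The loop $X_H$ is contractible in $V''\setminus\{0\}$. This is automatic if $\dim V''\geq4$, and otherwise $X_H=\sigma X_{P_+}$ is constant in our frame. By Lemma~\ref{th:linear}(b), the second summand has mean index at most $-2n_a$. Its dimension is $2(n-1-n_b)$. Applying \eqref{eq:mean} to it, and (b) to the first summand, we get
\[
\mu^+(\gamma)\leq n-1-n_b-2n_a .
\]
If $\sigma>0$, each of $V_1$ and $V_2$ is of type (a) or (b), so $n_a+n_b\geq2$. If $\sigma=0$, then $h(P_+)=0$ and $K=1$, so $n_a\geq1$. In both cases $\mu^+(\gamma)\leq n-3$.
\end{proof}

\section{Counting punctures}\label{sec:punctures}

In this section $Y$ is a smooth affine variety with $\ka(Y)<\infty$. Choose a smooth projective compactification $\bar Y$ whose boundary $D=\bigcup D_i$ has simple normal crossings and supports a very ample divisor $\sum m_iD_i$, with all $m_i>0$. Let $\omega$ be a K\"ahler form Poincar\'e dual to that divisor. The associated plurisubharmonic function on $Y$ gives a Liouville domain $Y_0\subset(Y,\omega)$. Write $J_0$ for the complex structure.

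A \emph{$k$-punctured curve} will mean a non-constant holomorphic map $f:\P^1\to\bar Y$ such that $f^{-1}(D)$ consists of exactly $k$ points $z_1,\dots,z_k$. Its contact orders are defined by $f^*D_i=\sum_jc_{ij}z_j$. Its logarithmic normal sheaf $\mathcal N_f$ is the cokernel of
\[
df:T_{\P^1}(-z_1-\dots-z_k)\longrightarrow f^*T_{\bar Y}(-\log D).
\]
We begin with the standard freeness argument (compare \cite{KM}).

\begin{lemma}\label{th:free}
For almost every $x\in Y$, every $k$-punctured curve with $f(z_0)=x$ satisfies
\[
H^1(\mathcal N_f(-z_0))=0,\qquad k\geq2+\deg f^*(K_{\bar Y}+D).
\]
\end{lemma}

\begin{proof}
The tuples $(f,z_0,\dots,z_k)$ with given degree and contact orders form a quasi-projective variety. Stratify each of these countably many varieties into smooth pieces, and let $x$ be a regular value of the evaluation $f(z_0)$ on every piece.

A tangent vector to a piece determines a section of $\mathcal N_f$. Indeed, after a local reparametrization which keeps $z_j$ fixed, the variation of $f$ is a logarithmic vector field, because the contact orders are constant. Since $x$ is a regular value, these sections generate $\mathcal N_f$ at $z_0$. So $\mathcal N_f$ is the sum of a torsion sheaf and of line bundles of nonnegative degree. This gives the vanishing statement. It also gives $\deg\mathcal N_f\geq0$, which is the stated inequality.
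\end{proof}

Fix such an $x$, inside the open set appearing in the definition of $\ka(Y)$. Let $k\leq\ka(Y)$ be the least number of punctures of a curve through $x$. Among the $k$-punctured curves through $x$, choose one of least area. Denote its area by $d$, its homology class by $\eta$, and its contact orders by $c_{ij}$. These satisfy $0\leq c_{ij}\leq d$.

For an integer $r>d$, let $\mathcal Y_r$ be the orbifold obtained from $\bar Y$ by taking an $r$th root along each $D_i$. Where $D=\{y_1\cdots y_l=0\}$, an orbifold chart has coordinates $y_1^{1/r},\dots,y_l^{1/r},y_{l+1},\dots$ and group $(\Z/r)^l$. There are orbifold line bundles $L_i$ on $\mathcal Y_r$ with $L_i^{r}=\mathcal O(D_i)$.

Let $J$ be an $\omega$-compatible almost complex structure on $\bar Y$ which equals $J_0$ near $D$. It lifts to $\mathcal Y_r$. Let $s_i$ be a section defining $D_i$, and let $\chi$ be a cutoff function equal to $1$ near $D$ and supported where $J=J_0$. For small $\epsilon>0$,
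\[
\omega+\epsilon\sum_i\sqrt{-1}\,\partial\bar\partial\big(\chi\,\|s_i\|^{2/r}\big)
\]
is a symplectic form on $\mathcal Y_r$, compatible with both $J_0$ and $J$. This is because the pullback of $\omega$ is semipositive, and degenerates only along $D$ in the root directions, where the added term is positive.

We use the orbifold Gromov--Witten theory of Chen and Ruan \cite[Theorems 2.3.8 and 3.4.2, Proposition 3.4.1]{CR}. For a closed symplectic orbifold, the spaces of orbifold stable maps are compact, and they define invariants which do not depend on the almost complex structure. Where a moduli space is unobstructed, its virtual class is its fundamental class. The domain of a stable map has orbifold points only at marked points and nodes, and the monodromies on the two sides of a node are inverse to each other.

Let $\mathcal M(J)$ be the space of genus zero orbifold stable $J$-holomorphic maps to $\mathcal Y_r$ in class $\eta$, with the following marked points. There is one ordinary point $z_0$, and there are points $z_1,\dots,z_k$ such that $L_i$ has age $c_{ij}/r$ at $z_j$. If $q$ is a node on a component $C_0$ of the domain, the \emph{branch} at $q$ is the connected subcurve which $q$ separates from $C_0$.

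\begin{lemma}\label{th:branches}
Given $J$, the following holds for all sufficiently large $r$. Let $C_0$ be a component of a curve in $\mathcal M(J)$ which is not mapped into $D$, and let $q\in C_0$ be mapped to $D$. Then either $q$ is one of $z_1,\dots,z_k$, or $q$ is a node whose branch contains one of these points. In particular, at most $k$ points of $C_0$ are mapped to $D$.
\end{lemma}

\begin{proof}
Every subcurve $\Sigma$ has $\omega$-area between $0$ and $d$. Representing the $D_i$ by closed two-forms, we get a bound $|D_i\cdot\Sigma|\leq d'$, where $d'$ depends on $J$ and $d$ but not on $r$. Take $r>d+d'$.

Let $c_i$ be the intersection multiplicity of $C_0$ with $D_i$ at $q$. Since $J=J_0$ near $D$, we have $0\leq c_i\leq d$, and some $c_i$ is positive. The age of $L_i|C_0$ at $q$ is $c_i/r$. So $q$ is a genuine orbifold point, and hence is one of $z_1,\dots,z_k$ or a node.

Suppose that $q$ is a node whose branch $\Sigma$ contains none of $z_1,\dots,z_k$. On each component, the degree of $L_i$ is congruent modulo $\Z$ to the sum of its ages. The two ages at a node add up to an integer. Summing over the components of $\Sigma$, we obtain
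\[
D_i\cdot\Sigma+c_i\equiv0\pmod r .
\]
By the choice of $r$, this forces $D_i\cdot\Sigma=-c_i$ for all $i$. Then $\Sigma$ has area $-\sum m_ic_i<0$, which is impossible.
\end{proof}

\begin{lemma}\label{th:nonzero}
For all sufficiently large $r$, some Gromov--Witten invariant of $\mathcal Y_r$ of the following form is nonzero. The class is $\eta$, the point class is inserted at $z_0$, the unit classes of the prescribed twisted sectors are inserted at $z_1,\dots,z_k$, and $[\omega]^2$ is inserted at $e\geq0$ further ordinary points.
\end{lemma}

\begin{proof}
Let $\mathcal M_x\subset\mathcal M(J_0)$ be the compact subset on which $z_0$ is mapped to $x$. It is nonempty, since it contains the lift of our minimal curve.

\emph{Curves in $\mathcal M_x$ are irreducible.} Such a curve has a non-constant component $C_0$ through $x$. By Lemma~\ref{th:branches} and the minimality of $k$, this component has exactly $k$ punctures, and each puncture accounts for exactly one of $z_1,\dots,z_k$. By the minimality of $d$, all other components are constant. A branch attached at a puncture is mapped to $D$, so it cannot contain $z_0$. A branch attached elsewhere contains none of $z_1,\dots,z_k$. Thus any branch would be constant with at most one marked point, which stability forbids.

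So $\mathcal M_x$ consists of $k$-punctured curves $f$ through $x$. Their contact orders lie in $[0,d]$ and are congruent to $c_{ij}$ modulo $r$, so they equal $c_{ij}$. Minimality also shows that each $f$ is birational onto its image.

\emph{They are unobstructed.} Let $\zeta$ be a coordinate on $\P^1$ centred at $z_j$, and suppose $c_{ij}>0$. Along the curve, the root coordinate $\upsilon=y_i^{1/r}$ is $\zeta^{c_{ij}/r}$ times a unit. Since $0<c_{ij}<r$, the equivariant holomorphic vector fields in this direction are exactly the holomorphic multiples of $\upsilon\partial_\upsilon=r\,y_i\partial_{y_i}$. The sheaf of invariant sections of the pullback of $T\mathcal Y_r$ is therefore $f^*T_{\bar Y}(-\log D)$. It follows that deformations of the marked orbifold map, with $z_0$ constrained to map to $x$, are governed by the complex
\[
T_{\P^1}(-z_0-z_1-\dots-z_k)\longrightarrow f^*T_{\bar Y}(-\log D)(-z_0).
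\]
The obstruction space is $H^1(\mathcal N_f(-z_0))$, which vanishes by Lemma~\ref{th:free}. Hence $\mathcal M(J_0)$ is unobstructed near $\mathcal M_x$, and evaluation at $z_0$ is a submersion there. So $\mathcal M_x$ is a compact complex manifold of the expected dimension. We take $e$ to be that complex dimension.

\emph{The count is positive.} Adding ordinary marked points replaces $\mathcal M_x$ by iterated universal curves, which are again unobstructed. Up to a positive normalizing factor, the invariant is therefore $\int_{\mathcal M_x}\kappa^e$, where $\kappa\in H^2(\mathcal M_x)$ is the integral of $[\omega]^2$ over the fibres of the universal curve.

Embed $\bar Y$ in projective space by $\sum m_iD_i$. Then $\kappa$ is the class of the condition that the curve meets a codimension two linear subspace. In other words, it is the pullback of the ample class on the Chow variety. The map from $\mathcal M_x$ to the Chow variety is finite, because the image of $f$ determines $f$ and its marked points up to reparametrization and finitely many choices. Thus $\kappa$ is ample, and the integral is positive.
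\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $U$ be the domain from Section~\ref{sec:tori}. By Lemmas~\ref{th:cohomology}, \ref{th:liouville} and~\ref{th:weinstein}, it satisfies the hypotheses of Lemma~\ref{th:handles}. So $(U,\omega)$ lies in a Weinstein domain diffeomorphic to the ball. By Eliashberg's existence theorem \cite[Chapter 13]{CE}, that domain is Weinstein homotopic to a Stein domain $B$, and the two completions are symplectomorphic. The negative Liouville flow of $\widehat B$ then embeds $(U,c\,\omega)$ into $\Int B$ for some $c>0$.

Suppose that $B$ embeds into a uniruled $X$, which is closed or a Liouville domain. After rescaling the form on $X$, we get an embedding of $(U,\omega)$ into the interior of $X$. Let $\Lambda$ be the area bound for the rescaled $X$, and take $J$ and $x$ from Propositions~\ref{th:nocurves} and~\ref{th:index}. Extend $J$ to a compatible structure on $X$, convex if $X$ has boundary.

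Uniruledness gives a non-constant genus zero curve through $x$ of area at most $\Lambda$. Restrict it to a component of the preimage of $\Int U$ whose image contains $x$. The result is a proper curve in $\Int U$ of the kind excluded by Proposition~\ref{th:nocurves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
By Theorem~\ref{th:mclean}(b), we may assume that $\ka(Y)<\infty$. It is then enough to show, in the notation of Section~\ref{sec:punctures}, that $Y_0$ is $(k,d)$-uniruled.

Take a convex $J$ on $Y_0$ and a point $y\in\Int Y_0$. Extend $J$ to a compatible structure on $\bar Y$ which equals $J_0$ near $D$. Then choose $r$ so large that Lemma~\ref{th:branches} holds for $J$ and Lemma~\ref{th:nonzero} holds. The nonzero invariant can be computed using $J$ and the point $y$. So some curve in $\mathcal M(J)$ passes through $y$.

One of its non-constant components is a $J$-holomorphic sphere $u$ through $y$, of area at most $d$. By Lemma~\ref{th:branches}, $u^{-1}(Y)$ is a sphere with at most $k$ punctures. By Theorem~\ref{th:mclean}(c), $u^{-1}(\Int Y_0)$ has first Betti number at most $k-1$. This proves $\ks(Y)\leq k\leq\ka(Y)$.

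For any exhausting plurisubharmonic function on $Y$, the resulting symplectic manifold embeds exactly into $\widehat Y_0$ \cite[Lemma 7]{SS}. The remaining assertions therefore follow from Theorem~\ref{th:mclean}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:cor}]
The variety $M^m$ is of log general type, so its log canonical divisor has positive degree on every curve through a general point. Lemma~\ref{th:free} gives $\ka(M^m)\geq3$.

For the opposite inequality, recall how $M$ is made \cite{Ram}. One takes a smooth conic and a cuspidal cubic in $\P^2$ which meet with multiplicity $5$ at a point $q$ and transversally at a point $q'$. One blows up $q'$ and removes the proper transforms of the two curves. Consider the pencil of conics having contact of order at least $4$ with the given conic at $q$. A general member meets that conic only at $q$, and meets the cubic at $q$ and in at most two further points. Hence $\ka(M^m)\leq\ka(M)\leq3$. By Theorem~\ref{th:log}, $\ks(M^m)=3$.

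Now suppose that a Liouville domain of $M^m$ embeds into $N\times Y$. Its projection to $N$ lies in a sublevel set $N_c$ of the plurisubharmonic function $\phi_N$. By Stout's theorem, in the form proved in \cite{DLS}, a neighbourhood of the holomorphically convex compact set $N_c$ is biholomorphic to a Runge open subset of a smooth affine variety $N'$. Then $N_c$ is holomorphically convex in $N'$. So $\phi_N$ extends from a neighbourhood of $N_c$ to an exhausting strictly plurisubharmonic function on $N'$.

Our domain thus embeds into the affine variety $N'\times Y$. The embedding is exact, since $M^m$ is contractible. Theorem~\ref{th:log} now gives
\[
3=\ka(M^m)\leq\ka(N'\times Y)\leq\ka(Y)\leq2,
\]
a contradiction.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{th:linear}]
(a) Let $v$ be the given vector, and $\vartheta(t)$ the continuous angle from $v$ to $\Phi(t)v$, with $\vartheta(0)=0$. By hypothesis, $\vartheta'<0$ whenever $\vartheta=0$. Hence $\vartheta(t)<0$ for all $t>0$, and the total angle remains negative for nearby paths. But a nondegenerate path in $Sp(2)$ of positive Conley--Zehnder index turns every vector through a positive total angle.

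(b) Change the trivialization by a contractible loop, so that $v(t)$ becomes the first vector of a symplectic basis. Then $\Phi$ is block triangular for the flag $\R v\subset v^\omega\subset\R^{2m}$. Its diagonal blocks are $1,\Psi,1$, where $\Psi$ is the induced path. Conjugate by the symplectic matrix with diagonal blocks $\epsilon,\mathrm{id},\epsilon^{-1}$. As $\epsilon\to0$, the off-diagonal blocks tend to zero. The mean index is continuous and invariant under conjugation, so $\hat\mu(\Phi)=\hat\mu(\Psi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:handles}]
We first recall why, for a Weinstein domain $V$ with trivialized tangent bundle and $2\leq j\leq n$, any class in $\pi_{j-1}(V)$ can be killed by a $j$-handle over which the trivialization extends.

The pair $(V,\partial V)$ is $(n-1)$-connected, so the class comes from a map $S^{j-1}\to\partial V$. Along this map, the trivialization identifies $TV$ with the tangent bundle $\C^n$ of the model handle along its attaching sphere. Since $\pi_{j-1}(S^{2n-1})=0$, we can deform the identification so that it matches the Liouville directions and the contact hyperplanes. It then defines a formal isotropic immersion with framed symplectic normal bundle. The $h$-principle for isotropic immersions \cite[Chapter 7]{CE} and general position turn this into a framed isotropic embedding. We attach the handle along it.

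Using finitely many handles of index at most $n-1$, enlarge $U$ to an $(n-2)$-connected domain $V$. These handles do not create cohomology in degree $n$, so $H^n(V;\Z)=0$. As $V$ has the homotopy type of an $n$-complex, it follows that $H_n(V)=0$ and that $H_{n-1}(V)=\pi_{n-1}(V)$ is free. Attaching $n$-handles along a basis gives a contractible domain. Its boundary is simply connected because $n\geq3$. By the $h$-cobordism theorem, it is a ball.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:primitive}]
On a small punctured disc around $0$, take the primitive $(\frac12|z|^2-c)\,d\arg z$, where $2\pi c$ is the area of $T_i$. Its Liouville field points radially towards $0$. Choose a Weinstein structure on a torus with one boundary component, scaled to have the same area as the complement of the disc. The two primitives have the same integral over the boundary circle, so they can be identified on a collar. Moser's theorem extends the identification to an area-preserving diffeomorphism. This yields $\lambda_i$ and $\psi_i$ with all the required properties, except possibly exactness of $A_i^*\lambda_i-\lambda_i$ for $i=1,2$.

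Pulling back by shears supported in annuli away from the puncture changes $\lambda_i$ by a closed form, whose class $\tau\in H^1(T_i\setminus\{0\};\R)$ is arbitrary. This changes the class of $A_i^*\lambda_i-\lambda_i$ by $(A_i^*-1)\tau$. Since $A_i^*-1$ is invertible, we can make that class vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:weinstein}]
Let $\varphi$ be a Morse function on $\R/\Z$ whose critical points lie in $(0,\frac12)$. The primitive $\theta-\epsilon\,d(p\,\varphi'(t))$ has Liouville field
\[
Z'=Z+\epsilon\,(\varphi'\partial_t-p\,\varphi''\partial_p).
\]
Fix $\epsilon>0$ so small that $\epsilon|\varphi''|<1$ and $Z'$ still points outwards along $\partial U$. Put $\psi=\sum\psi_i$ and
\[
\Psi=p^2+(1-\beta)\psi+\beta A^*\psi+L\,\varphi(t),
\]
with $L>0$. For $t\in[0,\frac23]$, formula \eqref{eq:Z} shows that $Z'$ is the sum of $(1-\epsilon\varphi'')p\,\partial_p$, of $\epsilon\varphi'\partial_t$, and of the Liouville field of $\lambda$. In this region $\Psi$ is Morse and $Z'$ is gradient-like for it. On the part of $U$ where $t\in[\frac23,1]$, the term $\epsilon L(\varphi')^2$ makes $d\Psi(Z')$ positive once $L$ is large.

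It remains to make $\Psi$ constant on the boundary. Let $s$ be the coordinate on a thin collar given by the flow of $Z'$. Let $\chi(s)$ increase from $0$ to $1$ across the collar, and let $L'$ be a constant with $L'+s>\Psi$ there. The function $(1-\chi)\Psi+\chi\cdot(L'+s)$ has positive derivative along $Z'$ in the collar, and has $\partial U$ as a regular level set.
\end{proof}

\end{document}
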